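\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Heating Slowly Driven Lattice Gases to Solve Their Finite-Time Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the particle current separates the infinitely driven lattice gas from the randomly driven one at criticality has long been argued from field theories and simulations. Finite-time scaling has given numerical evidence that it does, with the scaling form and the exponents as inputs. Here we solve a heating problem from the microscopic rates, for nearest-neighbor gases whose hops along the drive are slow. We prove that a mean drive turns the heating rate into an ordering field: the density follows the Ising equation of state in a linear potential whose slope is set by the rate. For a small bias this holds at fixed hopping rates, to any prescribed accuracy, for a strip heated from the ordered phase through the critical point. For the infinitely driven gas it holds in the slow-drive limit in the one-phase region. Finite-time scaling follows, with exact exponents $1/15$ and $8/15$ and an explicit scaling function. The same order parameter of the randomly driven gas is blind to the transition for all rates.
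\end{abstract}

\maketitle

The universality class of a nonequilibrium critical point is normally identified in two steps. A Langevin equation is written down from the symmetries, and its exponents are compared with simulations. Neither step starts from the microscopic rates, since the steady state they produce is unknown. Where the outcome is contested, it is valuable to have a regime in which the critical dynamics can be calculated from the rates themselves.

The best known case is the driven lattice gas~\cite{KLS,SZ}. Its particles live on a square lattice, attract through ${\cal H}=-\sum_{\langle{\bf i},{\bf j}\rangle}n_{\bf i}n_{\bf j}$, and hop to empty neighboring sites. Hops transverse to an external field have Metropolis rates at a temperature $T$. In the infinitely driven lattice gas (IDLG), a hop along the field is always accepted and a hop against it never is. In the randomly driven lattice gas (RDLG), the infinite field takes a random sign at each attempt. The standard field theory (SFT)~\cite{JSLC} describes the spin density $\phi$ by
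\begin{align}
\partial_t\phi={}&\nabla_\perp^2(\tau_\perp\phi-\nabla_\perp^2\phi+\lambda\phi^3)\nonumber\\
&+\tau_\parallel\nabla_\parallel^2\phi+{\cal E}\nabla_\parallel\phi^2+\zeta,
\label{sft}
\end{align}
with a conserved noise $\zeta$. For the RDLG, symmetry gives ${\cal E}=0$ and a different fixed point~\cite{RDLG}.

It was proposed that the saturation of the rates removes ${\cal E}$ from the IDLG as well~\cite{GSM}. The proposal was contested~\cite{viable}, and simulations were reported both for it~\cite{Ach} and for the SFT~\cite{num}. Short-time dynamics turned out to be the same in the two models~\cite{Basu}. The fast-rate limit, in which hops along the field are infinitely frequent, can be solved~\cite{fast}. However, it has classical exponents and does not distinguish the models, because either drive then randomizes each column.

Li, Zeng, and Zhong~\cite{LZZ} approached the question with finite-time scaling (FTS)~\cite{FTS}. They heated an ordered strip at a rate $R$ and tested the form
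\begin{equation}
M=R^{\beta/r\nu}f(\tau R^{-1/r\nu})
\label{fts}
\end{equation}
for the order parameter, where $\tau$ is the distance to the critical point and $r$ is the rate exponent. Their data collapses place the two models in different classes. In that work Eq.~(\ref{fts}) is an ansatz, the exponents come from the competing theories, and $f$ is known only numerically.

Here we derive an FTS form, its exponents, and its scaling function from the rates, and we prove that the two gases behave differently. Two choices make this possible. The hops along the field are slow, so that the transition lies at the nonclassical Onsager point. The strip is normal to the field, so that it must melt by transport along the field. Our theorems do not cover the equal hopping rates simulated in Ref.~\cite{LZZ}.

We first write down an exact equation. Take a torus of $N=L_\parallel$ rows of $W=L_\perp$ sites, with spins $\sigma_{x,y}=2n_{x,y}-1$ and coupling $K=1/4T$. Each longitudinal bond is attempted at rate $1$, with an infinite field that points forward with probability $(1+p)/2$. Thus $p=1$ is the IDLG and $p=0$ is the RDLG. Transverse bonds exchange at $1/\Gamma$ times the Metropolis rate. The generator is ${\cal L}=\Gamma^{-1}{\cal L}_\perp+{\cal L}_\parallel$, and the usual models have $\Gamma=1$.

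Let $m_y$ and $e_y$ be the averages of $\sigma_{x,y}$ and $\sigma_{x,y}\sigma_{x,y+1}$ over $x$. Transverse exchanges conserve $m_y$, and the mean current from row $y$ to row $y+1$ is $[m_y-m_{y+1}+p(1-e_y)]/2$. Hence
\begin{equation}
dm_y=\tfrac12\left[\Delta m_y+p(e_y-e_{y-1})\right]dt+d\xi_y,
\label{row}
\end{equation}
where $\Delta$ is the lattice Laplacian and $\xi_y$ is a martingale. We use the order parameter of Ref.~\cite{LZZ} with the axes interchanged and before averaging,
\begin{equation}
M=\tfrac12\sin(k/2)\Big|\sum_ym_ye^{iky}\Big|,\qquad k=2\pi/N.
\end{equation}

For the RDLG, Eq.~(\ref{row}) closes, as is familiar from the two-temperature gas~\cite{GLMS}. The noise feeds variance into the Fourier mode at a rate of at most $4N(1-\cos k)/W$. Therefore, in mean square,
\begin{equation}
M(t)=M(0)e^{-(1-\cos k)t}+O\big((NW)^{-1/2}\big)
\label{rdlg}
\end{equation}
for every $\Gamma$ and every temperature history. The strip melts in a time of order $N^2$, with no trace of $T_c$.

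For $p>0$ we need some equilibrium notation~\cite{FV}. Let $P(K,h)$ be the logarithm of the partition function per site for the weight $\exp(K\sum\sigma\sigma'+h\sum\sigma)$. Let $m_{\rm eq}=\partial_hP$, let $m_*(K)$ be the spontaneous magnetization, and let $K_c$ be the critical coupling. Put
\begin{gather}
F(m,K)=\sup_h[hm-P(K,h)],\nonumber\\
h(m,K)=\partial_mF,\qquad u(m,K)=-\tfrac12\partial_KF.
\end{gather}
The function $P$ is differentiable in the coupling of each lattice direction, by uniqueness of the Gibbs state for $h\ne0$ and by Onsager's solution for $h=0$. Since $F$ is concave in $K$, it follows that $u$ exists and is continuous. It is the nearest-neighbor correlation at magnetization $m$. It is even in $m$, constant for $|m|\le m_*$, and nondecreasing in $|m|$ by Griffiths' inequality.

We heat according to $K=K_0-Rt$ down to some $K_1>0$, and set
\begin{equation}
Y=y/N,\qquad s=pt/N,\qquad \rho=RN/p.
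\end{equation}
If $e_y$ could be replaced by $u(m_y,K)$, Eq.~(\ref{row}) would become
\begin{equation}
\partial_sm=\tfrac12\partial_Yu(m,K),\qquad K=K_0-\rho s.
\label{euler}
\end{equation}
Along a characteristic, $m$ is constant and $dY/ds=-\partial_mu/2$. The Maxwell relation $\partial_Kh=-2\partial_mu$ gives $dh/ds=2\rho\,\partial_mu$. Thus $Y+h/4\rho$ is conserved. A value $m$ rests at the interface $Y=0$, with $h=0$, until $m_*(K)$ drops below $|m|$. The profile emitted by the interface is therefore
\begin{equation}
m_y=m_{\rm eq}\big(K(t),-4Ry/p\big).
\label{profile}
\end{equation}
The heating rate acts as the gradient of an ordering field. Two theorems establish this for the lattice gas.

\textit{Theorem 1.} Fix $0<K_1<K_c<K_0$ and $\varepsilon>0$, and let $\bar m=m_*(K_0)$. For every sufficiently large $W$ there is a $c>0$ such that the following holds for all $0<p,\Gamma\le c$ and all $\rho>0$. Start from any half-filled configuration whose partial sums of $m_y$ agree, up to $o(N)$, with those of the strip $-\bar m\,{\rm sgn}\,y$, $|y|\le N/2$. Then, with probability tending to one as $N\to\infty$,
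\begin{equation}
\left|M-\frac12\int_0^\pi\!\min\Big\{\bar m,m_{\rm eq}\Big(K,\frac{2\rho\theta}{\pi}\Big)\Big\}\sin\theta\,d\theta\right|
\label{main}
\end{equation}
stays below $\varepsilon(1+1/\rho)$ during the whole ramp.

The hopping rates and the width are fixed here while $N\to\infty$. Under the same ramp the RDLG keeps $M=\bar m$, by Eq.~(\ref{rdlg}).

\textit{Theorem 2.} Let $p=1$ and $\rho>0$. Let $h_0$ be smooth with period one, and suppose that $K_0<K_c$ or that $h_0>0$. Carry the values $m=m_{\rm eq}(K_0,h_0(Y_0))$ along the curves
\begin{equation}
Y=Y_0+[h_0(Y_0)-h(m,K)]/4\rho.
\label{char}
\end{equation}
Assume that $\partial Y/\partial Y_0>0$ for $K_1\le K\le K_0$, and call the resulting profile $\psi(Y,s)$. Suppose that $m_y(0)\to\psi(y/N,0)$ as $W\to\infty$. Then, in the limit $\Gamma\to0$ followed by $W\to\infty$, the IDLG obeys $|m_y(t)-\psi(y/N,t/N)|\le C/N$ during the whole ramp, for all large $N$.

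The assumption is easily met. If $\chi_0$ and $\chi$ are the susceptibilities at $(m,K_0)$ and $(m,K)$, then
\[
\partial Y/\partial Y_0=1+(1-\chi_0/\chi)h_0'/4\rho .
\]
This is positive where $-4\rho\le h_0'\le0$ and where $h_0'/\rho$ is small. So let $h_0=-4\rho Y$ over a given range of fields, and let it return gently around the rest of a long ring. Equation~(\ref{char}) then reduces to Eq.~(\ref{profile}) on the falling part. An odd $h_0$ gives Eq.~(\ref{profile}) at half filling above $T_c$. A positive $h_0$ carries it across $T_c$ at any nonzero magnetization.

Theorem 2 also determines the disputed coefficient in this limit. Above $T_c$ we have $F=F(0,K)+m^2/2\chi+O(m^4)$. Comparing Eqs.~(\ref{euler}) and (\ref{sft}) gives
\begin{equation}
{\cal E}=\frac{1}{8\chi^2}\frac{d\chi}{dK}>0,
\label{coef}
\end{equation}
the sign following from Griffiths' inequality. Saturating the rates does not remove the drive term.

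We now extract the FTS form. Let $\tau=K_c-K$, which is proportional to $T-T_c$ near the transition. Let $M$ now stand for the integral term of Eq.~(\ref{main}), so that $\varepsilon\to0$ precedes $\rho\to0$. It is proved in Ref.~\cite{CJN} that $m_{\rm eq}(K_c,h)/h^{1/15}$ tends to a constant $b\in(0,\infty)$. Hence
\begin{equation}
M(\tau=0)\simeq\frac b2\Big(\frac{2\rho}{\pi}\Big)^{1/15}\int_0^\pi\theta^{1/15}\sin\theta\,d\theta.
\label{crit}
\end{equation}
More generally, insert the equilibrium scaling law $m_{\rm eq}\simeq h^{1/15}\Phi(\tau h^{-8/15})$~\cite{Widom}. This gives
\begin{gather}
M\simeq\rho^{1/15}f(\tau\rho^{-8/15}),\label{result}\\
f(X)=\frac\pi4\int_0^2v^{1/15}\Phi(Xv^{-8/15})\sin\frac{\pi v}{2}\,dv.\nonumber
\end{gather}
This is Eq.~(\ref{fts}) in the variable $\rho$, with $\beta=1/8$, $\nu=1$, and $r=15/8$. The dynamic scaling function is a transform of the static equation of state.

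The exponents do not depend on assuming that law. For small $\rho$ and $|\tau|$, with $X=\tau\rho^{-8/15}$,
\begin{equation}
M\asymp\rho^{1/15}\times\begin{cases}(1+|X|)^{1/8},&X\le0,\\(1+X)^{-7/4},&X\ge0,\end{cases}
\label{bounds}
\end{equation}
where $\asymp$ means equality up to bounded factors. To see this, recall that $m_{\rm eq}$ increases with $K$ and, by the GHS inequality, is concave in $h>0$. Concavity gives $M\asymp m_{\rm eq}(K,\rho)$ and $m_*\le m_{\rm eq}\le m_*+\chi h$. Here $\chi\asymp|\tau|^{-7/4}$, and $m_*\asymp|\tau|^{1/8}$ below $T_c$~\cite{WMTB}.

For $\tau>0$, apply the field only in a square of side $1/\tau$, with total spin $\Sigma$. The scaling of the two-point function~\cite{WMTB} gives $\langle\Sigma^2\rangle\asymp\tau^{-15/4}$ at zero field. The Griffiths and GHS inequalities then yield
\[
m_{\rm eq}\gtrsim\tau^2\frac{\langle\Sigma\sinh h\Sigma\rangle}{\langle\cosh h\Sigma\rangle}
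\ge\tau^2h\langle\Sigma^2\rangle e^{-h^2\langle\Sigma^2\rangle/2}.
\]
These bounds prove Eq.~(\ref{bounds}) for $|X|\ge1$. Monotonicity in $K$ covers $|X|\le1$.

We turn to the proof of Theorem 1. It uses no information about the steady state of the driven gas. Its static input concerns the transverse dynamics alone, on the infinite cylinder $\mathbb Z_W\times\mathbb Z$. Call a probability measure $\omega$ admissible if it is invariant under shifts in $y$ and $\omega({\cal L}_\perp g)=0$ for all local functions $g$.

\textit{Lemma.} For each $\varepsilon>0$ there is a $Q$ such that, for all large $W$, all $K\in[K_1,K_0]$, and all admissible $\omega$,
\begin{equation}
\big|\omega\big(e_0-u(m_0,K)\big)\big|\le\varepsilon+Q\,\omega\big((m_1-m_0)^2\big).
\label{lemma}
\end{equation}

We first adapt Holley's free-energy argument~\cite{Holley}. Let $\omega_n$ be the marginal on $n$ consecutive rows, and let $\varrho$ be its density relative to the Gibbs weight with free boundaries. Its support is closed under transverse exchanges, so $\omega({\cal L}_\perp\ln\varrho)=0$. In this identity, a bond $j$ of an inner row contributes $-D_j$, where
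\[
D_j=\frac12\sum_\sigma(\alpha-\alpha')\ln\frac{\alpha}{\alpha'}\ge0 .
\]
Here $\alpha$ and $\alpha'$ are the probability fluxes from $\sigma$ to the exchanged configuration $\sigma^j$ and back. Each of the $2W$ bonds in the two outer rows contributes at most $\omega(\varrho(\sigma^j)/\varrho(\sigma))\le e^{12K}$. Thus $\sum_jD_j\le2We^{12K}$ for all $n$.

By the log-sum inequality, $D_j$ does not increase when distant rows are summed out. Shift invariance and $n\to\infty$ therefore give $D_j=0$ in every finite window, which is detailed balance. Hence, given its row sums and all spins outside, a block of $\ell$ rows has the Gibbs distribution.

Next let the $\ell$ row magnetizations lie within $1/\ell$ of $m$, and let $W\ge\ell^5$. We claim that the Gibbs mean $\bar e$ of the longitudinal bonds in the block approaches $u(m,K)$ uniformly as $\ell\to\infty$. By compactness we may let $m$ and $K$ converge, and the case $|m|=1$ is trivial. Let $Z(v)$ be the constrained partition function with longitudinal coupling $K+v$. Let $P_v$ be the corresponding $P$ at $h=h(m,K)$. Dropping the constraint gives
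\[
(W\ell)^{-1}\ln Z(v)\le P_v-hm+o(1).
\]

For the reverse bound at $v=0$, tile the block with independent periodic $\ell\times\ell$ Ising samples, in a field tuned to give the magnetization $m$. By Chebyshev's inequality, all rows lie within $1/\ell$ of $m$ with probability at least $1/2$. Such configurations thus have total Boltzmann weight at least $e^{-W\ell[F+o(1)]}$. Flipping $o(W)$ spins per row brings them to the prescribed row sums, at a cost $o(W\ell)$ in energy and entropy. As $-F=P_0-hm$, the upper bound is attained at $v=0$.

Convexity of $\ln Z$ now gives $v\bar e\le P_v-P_0+o(1)$ for both signs of $v$. Since $\partial_vP_v=u$ at $v=0$, the claim follows. Finally, some row of the block differs from $m_0$ by more than $1/\ell$ with probability at most $\ell^4\omega((m_1-m_0)^2)$. This proves the Lemma with $Q=2\ell^4$.

We convert Eq.~(\ref{lemma}) into an inequality valid for every configuration. Choose $\Lambda$ such that
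\[
|u(m,K)-u(q,K)|\le\varepsilon+\Lambda(m-q)^2
\]
for all $m,q\in[-1,1]$ and $K\in[K_1,K_0]$. Let ${\cal L}_\parallel^0$ be ${\cal L}_\parallel$ at $p=0$. Then
\[
{\cal L}_\parallel^0m_0^2=m_0\Delta m_0+(2-e_0-e_{-1})/W,
\]
whose mean under $\omega$ is at most $-\omega((m_1-m_0)^2)+4/W$. For $\kappa=\pm1$ define
\begin{equation}
V_y=\kappa[e_y-u(q,K)]-\Lambda(m_y-q)^2+Q{\cal L}_\parallel^0m_y^2.
\end{equation}
Fix $W$ so large that the Lemma applies, $4Q/W<\varepsilon$, and $8\Lambda/W<\varepsilon$. Then $\omega(V_0)<3\varepsilon$ for all admissible $\omega$. Consequently there are local functions $g$ and $G$, with translates $g_y$ and $G_y$, such that
\begin{equation}
V_y+{\cal L}_\perp g_y+G_{y+1}-G_y<3\varepsilon
\label{corr}
\end{equation}
everywhere. Otherwise the Hahn-Banach theorem would separate the functions $V_0-3\varepsilon+{\cal L}_\perp g_0+G_1-G_0$ from the open cone of negative functions. The normalized separating functional would be an admissible $\omega$ with $\omega(V_0)\ge3\varepsilon$. The strict inequality (\ref{corr}) persists for nearby $(q,K)$. A finite partition of unity therefore makes $g$ and $G$ smooth in $(q,K)$, with bounded range.

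Now introduce periodic heights with $H_y-H_{y-1}=m_y$. The height $H_y$ drops by $2/W$ when a particle hops from row $y$ to row $y+1$, and rises by $2/W$ for the reverse hop. It also grows steadily at rate $p/2$. Its drift is thus $(m_{y+1}-m_y+pe_y)/2$, and its jump rate is at most $W$.

Let $\varphi(Y,s)$ be smooth in $Y$ and continuously differentiable in $s$, with bounded derivatives, $|\partial_Y\varphi|\le1$, and
\begin{equation}
\kappa\left[\partial_s\varphi-\tfrac12u(\partial_Y\varphi,K)\right]\ge-\varepsilon.
\label{test}
\end{equation}
Put $\varphi_y=N\varphi(y/N,pt/N)$ and $q_y=\varphi_y-\varphi_{y-1}$. In the spirit of G\"artner's transformation~\cite{Gartner}, define
\[
d_y=\kappa(H_y-\varphi_y),\qquad w_y=e^{ad_y},\qquad a=\Lambda p.
\]
Below, $o(1)$ denotes terms that vanish uniformly when $N\to\infty$ and then $p,\Gamma\to0$, at the fixed $W$.

Transverse exchanges leave $w_y$ unchanged. Using $e^x-1-x\le x^2$ for the jumps and Eq.~(\ref{test}) for $\partial_s\varphi$, we find
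\begin{align*}
(\partial_t+{\cal L})w_y\le\frac a2w_y\Delta d_y+\frac{ap}2w_y\Big\{&\kappa[e_y-u(q_y,K)]\\
&+2\varepsilon+\frac{8\Lambda}{W}+o(1)\Big\}.
\end{align*}
Summation by parts gives
\[
\sum_yw_y\Delta d_y=-a\sum_yw_y\left[(m_y-q_y)^2+O(a)\right].
\]
This supplies the second term of $V_y$. The remaining terms of Eq.~(\ref{corr}) come from perturbing the test function~\cite{Evans}. Let
\begin{equation}
{\cal Z}=\sum_yw_y\Big[1+\frac{ap}{2}\big(Qm_y^2+\Gamma g_y\big)\Big],
\end{equation}
with $g_y$ evaluated at $(q_y,K(t))$. The transverse generator turns $\Gamma w_yg_y$ into $w_y{\cal L}_\perp g_y$, while $\partial_t+{\cal L}_\parallel$ turns it into $O(\Gamma)w_y$. Moreover,
\[
(\partial_t+{\cal L})(w_ym_y^2)=w_y[{\cal L}_\parallel^0m_y^2+o(1)].
\]
Since $w_{y+1}/w_y=1+O(a)$ and $q_{y+1}-q_y=O(1/N)$, the differences of $G$ sum to $o(1)\sum_yw_y$. Equation~(\ref{corr}) then yields
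\begin{equation}
(\partial_t+{\cal L}){\cal Z}\le\frac{ap}2[6\varepsilon+o(1)]\sum_yw_y\le4\varepsilon ap\,{\cal Z}
\end{equation}
for $p,\Gamma\le c$ and large $N$. The constant $c$ is independent of $\varphi$ and $\rho$.

Thus $e^{-4\varepsilon apt}{\cal Z}$ is a positive supermartingale. Suppose that ${\cal Z}(0)\le CNe^{a\varepsilon N}$, and let $S=(K_0-K_1)/\rho$. By Doob's inequality,
\begin{equation}
d_y\le(2+4S)\varepsilon N
\label{doob}
\end{equation}
for all $y$ and $s\le S$, except with probability $O(Ne^{-a\varepsilon N})$.

It remains to choose $\varphi$. Consider the function of Hopf type~\cite{Hopf}
\begin{equation}
U(Y,s)=\min_{|q|\le\bar m}\left[qY+F(q,K(s))/4\rho\right].
\end{equation}
For $Y\ne0$ the minimizer is
\[
q=-{\rm sgn}\,Y\,\min\{\bar m,m_{\rm eq}(K,4\rho|Y|)\},
\]
and $\partial_YU=q$, $\partial_sU=u(q,K)/2$. Initially $U=-\bar m|Y|$ plus a constant, which we match by the additive constant of $H$. At $Y=0$ the slope $q$ jumps only across $[-m_*,m_*]$, where $u$ is constant. Hence $\partial_sU$ is uniformly continuous.

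For $\kappa=-1$, let $\varphi$ be $U$ smoothed over a short interval of $Y$. As $q$ is monotone, $u(\partial_Y\varphi,K)$ is one of the values of $u(q,K)$ on that interval, so Eq.~(\ref{test}) holds. In this case we sum over all integers $y$, with $H$ continued periodically. The sum converges and obeys the initial bound, because $\varphi$ decreases linearly in $|Y|$.

For $\kappa=1$, restrict $U$ to $|Y|\le1/2$, continue it periodically, smooth it, and sum over one period. There is now a shock at $Y=1/2$. Still, $|\partial_Y\varphi|$ is at most the largest $|q|$ on the smoothing interval. Since $u$ is nondecreasing in $|m|$, Eq.~(\ref{test}) again holds.

The two instances of Eq.~(\ref{doob}) give $|H_y/N-U|\le(3+4S)\varepsilon$ for $|y|\le N/2$. Summing by parts in the definition of $M$ and renaming $\varepsilon$ proves Theorem 1.

For Theorem 2 the bias is not small, and we use linear stability instead. At fixed $W$ and $N$, the transverse dynamics is irreducible and reversible on each set of configurations with given row sums. So $e_y$ minus its conditional Gibbs mean has the form ${\cal L}_\perp g$. Its time integral is $O(\Gamma)$ plus a martingale of variance $O(\Gamma)$, and vanishes as $\Gamma\to0$.

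As $W\to\infty$, the noise in Eq.~(\ref{row}) vanishes. The convexity argument of the Lemma identifies the conditional mean, with a Gibbs measure in row fields $h_y$ replacing the tiles. By Gronwall's inequality the limit is Eq.~(\ref{row}) without noise, where $m_y$ and $e_y$ are Ising expectation values on $\mathbb Z\times\mathbb Z_N$ in the fields $h_y$. These fields are smooth functions of the $m_y$. Indeed, for bounded fields the matrix $A_{yz}=\partial m_y/\partial h_z$ is bounded below uniformly in $N$. This is seen by conditioning on all spins outside a set of nonadjacent sites with positive density in every row.

Let $I$ be a compact interval containing all values of $h(\psi,K)$ in its interior. If $K_0\ge K_c$ we take $I\subset(0,\infty)$, which is possible because $\psi>m_*(K_0)$. For fields in $I$, spin covariances are bounded by those in a uniform field. If $K_0<K_c$, they are at most the zero-field correlations~\cite{DSS}. Otherwise the GHS inequality bounds them by their values at $h=\min I$.

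In a uniform field with $h\ne0$ or $K<K_c$, the influence of boundary conditions decays exponentially, locally uniformly in $(K,h)$~\cite{SS}. So the covariances decay exponentially, and the cylinder differs from the plane by terms exponentially small in $N$. The covariance of two spin products is bounded by the sum of the covariances of their factors~\cite{Newman}. Hence every cumulant of fixed order decays exponentially in the diameter of its support, uniformly in $N$.

We follow Strang's method~\cite{Strang}. The profile $\psi$ is a smooth solution of Eq.~(\ref{euler}). Let $\psi_1$ vanish initially and solve the linear equation
\[
\partial_s\psi_1=\tfrac12\partial_Y\big(\psi_1\,\partial_mu(\psi,K)\big)+\tfrac12\partial_Y^2\psi .
\]
Let $\tilde m_y$ and $\tilde e_y$ be the expectation values in the fields $\tilde h_y=h(\psi+\psi_1/N,K)$, taken at $Y=y/N$. Expand them about the uniform field at $y$ and at $y+\frac12$, respectively. The first-order gradient terms vanish by reflection symmetry, also in $d\tilde m_y/dt$. Therefore
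\[
\frac{d\tilde m_y}{dt}=\tfrac12(\Delta\tilde m_y+\tilde e_y-\tilde e_{y-1})+r_y-r_{y-1}+r'_y,
\]
with $r_y=O(N^{-2})$ and $r'_y=O(N^{-3})$.

Let $\delta=m-\tilde m$, and use the Euclidean norm on rows. Evaluate $A$ and $B_{yz}=\partial e_y/\partial h_z$ at $\tilde h$, and put $\eta=A^{-1}\delta$. As long as the fields stay in $I$, we have $\|h-\tilde h\|\le C\|\delta\|$ and $e-\tilde e=B\eta+O(\|\delta\|^2)$. With $\nabla$ the forward difference,
\begin{align}
\frac{d\|\delta\|^2}{dt}\le{}&-\|\nabla\delta\|^2-(\nabla A\eta,B\eta)+2\|\delta\|\,\|r'\|\nonumber\\
&+C\|\nabla\delta\|\big(\|\delta\|^2+\|r\|\big).
\end{align}
In a uniform field, $B_{yz}$ is an even function of $y+\frac12-z$ and $(\nabla A)_{yz}$ is an odd one. The matrix $B^T\nabla A$ is then antisymmetric. In the slowly varying field $\tilde h$, the entries of its symmetric part are thus $O(1/N)$ and decay exponentially away from the diagonal. Hence $|(\nabla A\eta,B\eta)|\le C\|\delta\|^2/N$, and
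\begin{equation}
\frac{d\|\delta\|^2}{dt}\le C\left(\frac{\|\delta\|^2}{N}+\|\delta\|^4+\frac1{N^3}\right).
\end{equation}
Initially $\|\delta\|^2=O(N^{-3})$. So $\|\delta\|=O(1/N)$ for times of order $N$, and the fields do stay in $I$. This proves Theorem 2.

Finally, we state what remains open. We approach the critical point after making $\Gamma$ small, which is why the exponents are those of the Ising model. At fixed $\Gamma$ a crossover to the SFT is expected sufficiently close to the transition, and we have not proved it. Nor does our proof for $p=1$ enter the coexistence region.

The mechanism nevertheless suggests a test at $\Gamma=1$. If one assumes hydrodynamics with the classical current of Eq.~(\ref{sft}), the same characteristics give $m(\tau_\perp+\lambda m^2)\propto-Ry$. A strip normal to the field should then obey $M=\rho^{1/3}f(\tau\rho^{-2/3})$, up to possible logarithms, with $f$ obtained from this cubic equation of state. This is a prediction only. It requires no tuning of the aspect ratio, and its RDLG counterpart is the exact Eq.~(\ref{rdlg}).

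In conclusion, for slow hops along the field we have derived FTS of a driven lattice gas from its microscopic rates, with nonclassical exponents and a scaling function fixed by equilibrium thermodynamics. The drive term survives at infinite field, with the coefficient in Eq.~(\ref{coef}), and it alone carries the critical singularity of the melting strip. The IDLG and the RDLG therefore obey different large-scale equations in this regime, as their microscopic symmetries suggest.

\begin{thebibliography}{99}
\bibitem{KLS} S. Katz, J. L. Lebowitz, and H. Spohn, Phys. Rev. B {\bf 28}, 1655 (1983); J. Stat. Phys. {\bf 34}, 497 (1984).
\bibitem{SZ} B. Schmittmann and R. K. P. Zia, {\it Statistical Mechanics of Driven Diffusive Systems} (Academic, London, 1995).
\bibitem{JSLC} H. K. Janssen and B. Schmittmann, Z. Phys. B {\bf 64}, 503 (1986); K.-t. Leung and J. L. Cardy, J. Stat. Phys. {\bf 44}, 567 (1986).
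\bibitem{RDLG} B. Schmittmann and R. K. P. Zia, Phys. Rev. Lett. {\bf 66}, 357 (1991); B. Schmittmann, Europhys. Lett. {\bf 24}, 109 (1993).
\bibitem{GSM} P. L. Garrido, F. de los Santos, and M. A. Mu\~noz, Phys. Rev. E {\bf 57}, 752 (1998); P. L. Garrido, M. A. Mu\~noz, and F. de los Santos, {\it ibid.} {\bf 61}, R4683 (2000).
\bibitem{viable} B. Schmittmann, H. K. Janssen, U. C. T\"auber, R. K. P. Zia, K.-t. Leung, and J. L. Cardy, Phys. Rev. E {\bf 61}, 5977 (2000).
\bibitem{Ach} A. Achahbar, P. L. Garrido, J. Marro, and M. A. Mu\~noz, Phys. Rev. Lett. {\bf 87}, 195702 (2001).
\bibitem{num} K.-t. Leung, Phys. Rev. Lett. {\bf 66}, 453 (1991); S. Caracciolo, A. Gambassi, M. Gubinelli, and A. Pelissetto, J. Stat. Phys. {\bf 115}, 281 (2004); G. L. Daquila and U. C. T\"auber, Phys. Rev. Lett. {\bf 108}, 110602 (2012).
\bibitem{Basu} U. Basu, V. Volpati, S. Caracciolo, and A. Gambassi, Phys. Rev. Lett. {\bf 118}, 050602 (2017).
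\bibitem{fast} H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. {\bf 53}, 806 (1984); J. Krug, J. L. Lebowitz, H. Spohn, and M. Q. Zhang, J. Stat. Phys. {\bf 44}, 535 (1986).
\bibitem{LZZ} Y. Li, Z. Zeng, and F. Zhong, arXiv:1905.03133.
\bibitem{FTS} S. Gong, F. Zhong, X. Huang, and S. Fan, New J. Phys. {\bf 12}, 043036 (2010).
\bibitem{GLMS} P. L. Garrido, J. L. Lebowitz, C. Maes, and H. Spohn, Phys. Rev. A {\bf 42}, 1954 (1990).
\bibitem{FV} S. Friedli and Y. Velenik, {\it Statistical Mechanics of Lattice Systems} (Cambridge University Press, Cambridge, 2017). For the GHS inequality, see R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. {\bf 11}, 790 (1970).
\bibitem{CJN} F. Camia, J. Jiang, and C. M. Newman, arXiv:1709.00582, Theorem 4.
\bibitem{Widom} B. Widom, J. Chem. Phys. {\bf 43}, 3898 (1965); P. Fonseca and A. Zamolodchikov, J. Stat. Phys. {\bf 110}, 527 (2003).
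\bibitem{WMTB} C. N. Yang, Phys. Rev. {\bf 85}, 808 (1952); T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev. B {\bf 13}, 316 (1976).
\bibitem{Holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971); H.-O. Georgii, {\it Canonical Gibbs Measures} (Springer, Berlin, 1979).
\bibitem{Gartner} J. G\"artner, Stoch. Proc. Appl. {\bf 27}, 233 (1988).
\bibitem{Evans} L. C. Evans, Proc. R. Soc. Edinburgh A {\bf 111}, 359 (1989).
\bibitem{Hopf} E. Hopf, J. Math. Mech. {\bf 14}, 951 (1965).
\bibitem{DSS} J. Ding, J. Song, and R. Sun, arXiv:2107.09243, Corollary 1.3.
\bibitem{SS} F. Martinelli, E. Olivieri, and R. H. Schonmann, Commun. Math. Phys. {\bf 165}, 33 (1994); R. H. Schonmann and S. B. Shlosman, {\it ibid.} {\bf 170}, 453 (1995).
\bibitem{Newman} J. L. Lebowitz, Commun. Math. Phys. {\bf 28}, 313 (1972); C. M. Newman, {\it ibid.} {\bf 74}, 119 (1980).
\bibitem{Strang} G. Strang, Numer. Math. {\bf 6}, 37 (1964).
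\end{thebibliography}

\end{document}
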